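\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[L\'evy operators with divergence-free drift]{Stochastic homogenization of L\'evy operators with divergence-free drift: a short proof by harmonic coordinates}
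\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Wang and Yin on the almost sure homogenization of a symmetric L\'evy operator perturbed by an unbounded, stationary and divergence-free drift. The resolvent equation is tested against a smooth function of the harmonic coordinates, so that the drift cancels by the chain rule. Neither a gradient estimate nor an energy identity for the corrector is needed. As a result, second moments of the L\'evy measure, of the locally bounded drift and of its stream matrix suffice, and the restriction linking the dimension to the order of the operator disappears.

\medskip
\noindent\textbf{Keywords:} stochastic homogenization; L\'evy operator; divergence-free drift; corrector; harmonic coordinates.

\medskip
\noindent\textbf{MSC 2020:} 35B27; 60G51; 60K37.
\end{abstract}

\maketitle

\section{Introduction and main result}

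\subsection{Background}

This paper is about the large-scale behavior of the random operator
\begin{equation}\label{e:L}
L^\w f(x):=L_0f(x)+b(x;\w)\cdot\nabla f(x),
\end{equation}
in which $L_0$ is deterministic and symmetric, and $b$ is a stationary, ergodic and divergence-free vector field on $\R^d$.

For $L_0=\Delta$, the operator \eqref{e:L} describes a passive tracer in an incompressible flow. Its study rests on the correctors of Kozlov \cite{Koz} and of Papanicolaou and Varadhan \cite{PV}. Osada \cite{O} treated drifts with a bounded stream matrix, and Oelschl\"ager \cite{Oe} allowed unbounded ones. Fannjiang and Papanicolaou \cite{FP} and Fannjiang \cite{F} homogenized the corresponding equations when the stream matrix is square integrable. Under higher moments, Fannjiang and Komorowski \cite{FK} obtained a quenched invariance principle, and Fehrman \cite{Fe} obtained strong convergence of the two-scale expansion. For random walks, see Kozma and T\'oth \cite{KT} and T\'oth \cite{T}.

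Symmetric non-local operators whose jumps have a finite second moment also homogenize to second order operators; see \cite{BCKW,FHS,PZ}. Chen, Wang and Yin \cite[Theorem 1.4]{CWY} recently proved such a result for \eqref{e:L}, with $L_0$ a L\'evy operator of order $\alpha\in(1,2)$. They use the classical test function $f+\e\phi(\cdot/\e)\cdot\nabla f$, where $\phi$ is the corrector. This brings in $\nabla\phi$, whereas the energy estimate controls only $\alpha/2$ derivatives of $\phi$. Their proof therefore requires a $W^{1,q}_{loc}$ estimate for $\phi$, an identity relating $\nabla\phi$ to the stream matrix, and Fourier and Besov space estimates of the remainder. We know of no other proof of their theorem. We show that all three steps can be dropped if one uses instead the bounded test function $f(x+\e\phi(x/\e))$, suitably centered and cut off.

\subsection{Framework and main result}

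Let $d\ge2$, and let $\{\tau_x\}_{x\in\R^d}$ be a jointly measurable, measure preserving and ergodic action of $\R^d$ on a probability space $(\Omega,\mathcal G,\Pp)$. A random variable $\tilde F$ gives rise to the \emph{stationary field} $F(x)=F(x;\w):=\tilde F(\tau_x\w)$. In \eqref{e:L}, $b$ is a stationary field and
$$
L_0f(x):={\rm p.v.}\int\big(f(x+z)-f(x)\big)\nu(z)\,dz .
$$
We work under the following two assumptions throughout.

\begin{assumption}\label{a:nu}
The function $\nu\ge0$ is even, $\int|z|^2\nu(z)\,dz<\infty$, and there is $\alpha\in[1,2)$ such that $\nu(z)=|z|^{-d-\alpha}$ for $0<|z|\le1$.
\end{assumption}

\begin{assumption}\label{a:b}
We have $\tilde b\in L^2(\Omega;\R^d)$, and there is an anti-symmetric matrix $\tilde H\in L^2(\Omega;\R^{d\times d})$ such that, almost surely, $b$ is locally bounded and $b_j=-\sum_l\partial_lH_{jl}$ in the sense of distributions. In particular, ${\rm div}\,b=0$.
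\end{assumption}

For $\e\in(0,1]$, put $b^\e(x):=\e^{-1}b(x/\e)$ and
\begin{gather*}
\nabla^\e_zv(x):=\frac{v(x+\e z)-v(x)}{\e},\qquad
|\nabla^\e v|(x):=\Big(\int|\nabla_z^\e v(x)|^2\nu(z)\,dz\Big)^{1/2},\\
\EE^\e(v,w):=\frac12\iint\nabla^\e_zv(x)\,\nabla^\e_zw(x)\,\nu(z)\,dz\,dx .
\end{gather*}
The diffusive rescaling of $L^\w$ is $L^{\e,\w}v:=\e^{-1}\,{\rm p.v.}\int\nabla_z^\e v\,\nu(z)\,dz+b^\e\cdot\nabla v$. Given $\lambda>0$ and $h\in L^2(\R^d)\cap L^\infty(\R^d)$, a \emph{weak solution} of $\lambda u^\e-L^{\e,\w}u^\e=h$ is a function $u^\e\in W^{\alpha/2,2}(\R^d)$ such that
\begin{equation}\label{e:weak}
\lambda\int u^\e v\,dx+\EE^\e(u^\e,v)+\int u^\e\,b^\e\cdot\nabla v\,dx=\int hv\,dx,\qquad v\in C_c^\infty(\R^d).
\end{equation}
By Proposition \ref{p:res} below, for a.e.\ $\w$ there are weak solutions with
\begin{equation}\label{e:bounds}
\sup_{\e\in(0,1)}\Big(\|u^\e\|_\infty+\|u^\e\|_2+\EE^\e(u^\e,u^\e)\Big)<\infty .
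\end{equation}

A \emph{corrector} (for the dual operator $L_0-b\cdot\nabla$) is a measurable map $\phi:\R^d\times\Omega\to\R^d$ with the following properties.
\begin{itemize}
\item[(C1)] $\Ee\int|\phi(z)|^2\nu(z)\,dz<\infty$, $\Ee\int_B|\phi(z)|^2dz<\infty$ for every ball $B$, and $\Ee[\phi(z)]=0$ for a.e.\ $z$.
\item[(C2)] $\phi(x+z;\w)-\phi(x;\w)=\phi(z;\tau_x\w)$ for a.e.\ $(x,z,\w)$.
\item[(C3)] Almost surely, for all $f\in C_c^\infty(\R^d)$ and $1\le k\le d$,
$$\EE^1(\phi_k,f)-\int\phi_k\,b\cdot\nabla f\,dx=-\int b_kf\,dx .$$
\end{itemize}
Correctors exist by Proposition \ref{p:cor}. Given any one of them, set
\begin{equation}\label{e:A}
\bar A:=\Ee\int\big(z+\phi(z)\big)\otimes\big(z+\phi(z)\big)\nu(z)\,dz,\qquad \bar Lf:=\frac12\,\bar A:\nabla^2f .
\end{equation}
The matrix $\bar A$ is positive definite (Lemma \ref{l:A}). Hence, by the Fourier transform, the equation
\begin{equation}\label{e:hom}
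\lambda\bar u-\bar L\bar u=h
\end{equation}
has exactly one distributional solution $\bar u\in L^2(\R^d)$.

\begin{theorem}\label{t:main}
Let Assumptions $\ref{a:nu}$ and $\ref{a:b}$ hold, and let $\phi$ be any corrector. Then the following is true for a.e.\ $\w$. For all $\lambda>0$ and $h\in L^2(\R^d)\cap L^\infty(\R^d)$, every family of solutions $u^\e$ of \eqref{e:weak} with the bounds \eqref{e:bounds} satisfies
$$
\lim_{\e\to0}\int_{B(0,R)}|u^\e(x;\w)-\bar u(x)|^p\,dx=0,\qquad R\ge1,\ 1\le p<\infty .
$$
\end{theorem}

Let us compare this statement and its proof with earlier work.

\begin{remark}
\begin{itemize}
\item[(i)] Theorem \ref{t:main} contains \cite[Theorem 1.4]{CWY}. Indeed, Assumptions 1.1(i)--(ii) and 1.2 of \cite{CWY} imply ours. The corrector used there \cite[Theorem 2.2]{CWY} satisfies (C1)--(C3), the solutions considered there \cite[Proposition 3.1]{CWY} satisfy \eqref{e:weak} and \eqref{e:bounds}, and the data $h$ allowed there lie in $L^2\cap L^\infty$. We do not need the tail regularity of $\nu$ in \cite[Assumption 1.1(iii)]{CWY}. Nor do we need \cite[Assumption 1.3]{CWY}, which asks for $d>4(\alpha-1)$ and three further moment conditions on $H$. No result of \cite{CWY} is used in our proofs.

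\item[(ii)] The harmonic coordinates $\Phi^\e(x)=x+\e\phi(x/\e)-c_\e$, where $c_\e$ is a constant, are annihilated by the dual of $L^{\e,\w}$. Apply this dual operator to $f(\Phi^\e)$. All first order terms cancel, the drift among them, and only a second order Taylor remainder is left. By the ergodic theorem, it converges weakly to $\bar Lf$, with $\bar A$ directly in the form \eqref{e:A}. Since $f(\Phi^\e)$ need not have compact support, we multiply it by a cut-off function. The resulting errors are essentially located where $f=0$, and second moments suffice to remove them.

\item[(iii)] The ingredients are classical. Test functions built from dual correctors go back to Murat and Tartar \cite{MT}. Harmonic coordinates underlie the martingale method \cite{Koz,FK,T}, and the computation in (ii) is the analytic counterpart of It\^o's formula. Composition with harmonic coordinates is used in numerical homogenization by Allaire and Brizzi \cite{AB} and by Owhadi and Zhang \cite{OZ}. Bounded functions of the corrector serve to prove the energy identity in \cite{Fe}, which builds on \cite{Oe}, and in \cite[Lemma 3.4]{CWY}. Our observation is that the composed test function settles the present problem at the regularity given by the energy estimate.
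\end{itemize}
\end{remark}

\begin{example}
Theorem \ref{t:main} covers the following cases, which are excluded in \cite{CWY} even for smooth bounded $H$:
\begin{itemize}
\item[(1)] $\alpha=1$; $d=2$ and $\alpha\in[3/2,2)$; $d=3$ and $\alpha\in[7/4,2)$;
\item[(2)] $\nu(z)=0$ for $2n-1<|z|\le2n$ and $\nu(z)=|z|^{-d-3}$ for $2n<|z|\le 2n+1$, $n\ge1$.
\end{itemize}
\end{example}

Section \ref{s:cor} constructs a corrector. Section \ref{s:res} solves the resolvent equation and studies the harmonic coordinates. Theorem \ref{t:main} is proved in Section \ref{s:proof}.

\medskip
\noindent{\bf Notation.} $B(x,r)$ is an open ball, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and integrals without a domain are over $\R^d$. We put $\tilde M:=1+|\tilde b|+|\tilde H|\in L^2(\Omega)$. We fix an even $\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$, and let $\eta_\e:=\e^{-d}\eta(\cdot/\e)$. We write $W:=W^{\alpha/2,2}(\R^d)$. For fixed $\e$, $(\|v\|_2^2+\EE^\e(v,v))^{1/2}$ is an equivalent norm on $W$. For a ball $B$, $W_B$ is the closure of $C_c^\infty(B)$ in $W$; it contains every element of $W$ with compact support in $B$. We will use the elementary bounds
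\begin{equation}\label{e:rules}
|\nabla^\e(vw)|\le\|v\|_\infty|\nabla^\e w|+|w|\,|\nabla^\e v|,\qquad |\nabla^\e g(v)|\le{\rm Lip}(g)\,|\nabla^\e v| .
\end{equation}

\section{The corrector and the homogenized matrix}\label{s:cor}

\subsection{Existence of a corrector}

We first record two inequalities that are used throughout.

\begin{lemma}\label{l:basic}
Let $v,w\in L^1_{loc}(\R^d)$. If $w=0$ outside a ball $B$, then
\begin{equation}\label{e:local}
|\EE^\e(v,w)|\le\int_B|\nabla^\e v|\,|\nabla^\e w|\,dx,
\end{equation}
and $\EE^\e(v,w)$ converges absolutely when the right side is finite. Moreover, pointwise and with constants depending only on $\eta$,
\begin{equation}\label{e:moll}
\e^{-1}|v-\eta_\e*v|+|\nabla(\eta_\e*v)|\le C\int_{B(0,1)}|\nabla_z^\e v|\,dz\le C'|\nabla^\e v| .
\end{equation}
\end{lemma}

\begin{proof}
The product $\nabla^\e_zv(x)\nabla^\e_zw(x)$ vanishes unless $x\in B$ or $x+\e z\in B$. Both this product and the measure $\nu(z)\,dz\,dx$ are invariant under $(x,z)\mapsto(x+\e z,-z)$. So \eqref{e:local} follows from the Cauchy--Schwarz inequality. Next, $\nu\ge1$ on $B(0,1)$, and
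\begin{equation}\label{e:mollid}
\eta_\e*v-v=\e\int\eta(z)\,\nabla_z^\e v\,dz,\qquad \nabla(\eta_\e*v)=-\int\nabla\eta(z)\,\nabla_z^\e v\,dz .
\end{equation}
This gives \eqref{e:moll}.
\end{proof}

The next proof follows J.-L.~Lions' variant of the Lax--Milgram theorem \cite[Chapter III]{L}. It needs no regularization of the equation.

\begin{proposition}\label{p:cor}
There exists a corrector.
\end{proposition}

\begin{proof}
(1) Let $\VV$ be the space of real-valued fields $\psi$ satisfying (C1) and (C2), modulo equality a.e., and let $\|\psi\|_\VV^2:=\Ee\int\psi(z)^2\nu(z)\,dz$. We claim that
\begin{equation}\label{e:V}
\Ee\int_{B(0,r)}\psi^2\,dx\le C_r\|\psi\|_\VV^2,\qquad r\ge1 .
\end{equation}
This is clear for $r=1$. By (C2), $N(x):=\Ee[\psi(x)^2]$ satisfies $N(x)\le2N(y)+2N(y-x)$ for a.e.\ $(x,y)$. For $|x|<r+1/2$, average this over $y\in B(x,1)\cap B(0,r)$, a set that contains a ball of radius $1/4$. This carries \eqref{e:V} from $r$ to $r+1/2$, and proves the claim. By \eqref{e:V}, a Cauchy sequence in $\VV$ converges in $L^2(B\times\Omega)$ for every ball $B$, and (C1) and (C2) pass to the limit. Thus $\VV$ is a Hilbert space.

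Let $\mathscr T$ be the linear span of the functions $g(x;\w)=f(x)G(\w)$, with $f\in C_c^\infty(\R^d)$ and $G$ bounded and measurable. By \eqref{e:local}, (C2), \eqref{e:V} and the Riesz theorem, there is a linear map $T:\mathscr T\to\VV$ such that
$$
(\psi,Tg)_\VV=\Ee\Big[\EE^1(\psi,g)-\int\psi\,b\cdot\nabla g\,dx\Big],\qquad\psi\in\VV .
$$
We show in step (2) that
\begin{equation}\label{e:dual}
\Big|\Ee\int b_kg\,dx\Big|\le C\|Tg\|_\VV,\qquad g\in\mathscr T .
\end{equation}
Granting this, $Tg\mapsto-\Ee\int b_kg\,dx$ is a well defined bounded linear functional on $T\mathscr T$. It is therefore represented by some $\phi_k\in\VV$. As $G$ is arbitrary, the equation in (C3) holds almost surely for each $f$. By \eqref{e:local}, both of its sides are almost surely continuous in $f\in C_c^\infty(B(0,n))$ for the $C^1$ norm, for every $n$. So separability gives a null set independent of $f$.

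(2) Let $K$ be a smooth stationary field such that $K$ and $\nabla K$ are bounded on $\R^d\times\Omega$. Test $b_j=-\sum_l\partial_lH_{jl}$ against $\eta K$ and take expectations. Since $\int\eta=1$ and $\int\nabla\eta=0$, we get
\begin{equation}\label{e:ibp}
\Ee[b_jK]=\sum_l\Ee[H_{jl}\,\partial_lK].
\end{equation}
Here and in the rest of this proof, stationary fields written without an argument or a spatial integral are evaluated at $0$.

Given $g\in\mathscr T$, put $\tilde F(\w):=\int g(y;\tau_{-y}\w)\,dy$. The stationary field $F(x;\w)=\int g(x+y;\tau_{-y}\w)\,dy$ is smooth, and it is bounded together with each of its derivatives. So $\psi:=F(\cdot)-F(0)$ belongs to $\VV$. Since $\Pp$ is invariant,
\begin{equation}\label{e:unfold}
\Ee\int Kg\,dx=\Ee[KF]\quad\text{for every integrable stationary field $K$}.
\end{equation}
We integrate by parts in $x$ and apply \eqref{e:unfold} to get
$$
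(\psi,Tg)_\VV=\Ee\int(-L_0F+b\cdot\nabla F)\,g\,dx=-\Ee[F\,L_0F]+\frac12\Ee[b\cdot\nabla(F^2)]=\frac12\|\psi\|_\VV^2 .
$$
For the last equality, note that $\Ee[F(0)(2F(0)-F(z)-F(-z))]=\Ee[\psi(z)^2]$, and that $\Ee[b\cdot\nabla(F^2)]=\sum_{j,l}\Ee[H_{jl}\partial_l\partial_j(F^2)]=0$ by \eqref{e:ibp} and anti-symmetry. Hence $\|\psi\|_\VV\le2\|Tg\|_\VV$. On the other hand, \eqref{e:unfold}, \eqref{e:ibp} and \eqref{e:moll} give
$$
\Big|\Ee\int b_kg\,dx\Big|=\Big|\Ee[b_k(F-\eta*F)]+\sum_l\Ee[H_{kl}\,\partial_l(\eta*F)]\Big|\le C\,\Ee\big[M|\nabla^1F|\big]\le C\|\psi\|_\VV .
$$
This proves \eqref{e:dual}.
\end{proof}

\subsection{The homogenized matrix}

From now on $\phi$ is an arbitrary corrector. We set
$$
\Theta(z;\w):=z+\phi(z;\w),\qquad \tilde a:=\int\Theta(z)\otimes\Theta(z)\,\nu(z)\,dz,\qquad \tilde S:=\int|\Theta(z)|^2\nu(z)\,dz .
$$

\begin{lemma}\label{l:A}
The variables $\tilde a$ and $\tilde S$ are integrable, and $\bar A=\Ee[\tilde a]$ is positive definite.
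\end{lemma}

\begin{proof}
Integrability follows from (C1) and Assumption \ref{a:nu}. Since $\Ee[\Theta(z)]=z$ for a.e.\ $z$, Jensen's inequality gives $\xi\cdot\bar A\xi\ge\int(\xi\cdot z)^2\nu(z)\,dz>0$ for $\xi\ne0$.
\end{proof}

\section{The resolvent equation and the harmonic coordinates}\label{s:res}

\subsection{Existence of solutions to the resolvent equation}

In this subsection we fix $\e$, and a realization of $b$ that is locally bounded and divergence-free. The following standard estimate is the only place where $\alpha\ge1$ is needed. Its constant depends on $\e$, $\w$ and $B$, but it never enters the limit $\e\to0$.

\begin{lemma}\label{l:beta}
For every ball $B$, the form $\beta(v,w):=\int w\,b^\e\cdot\nabla v\,dx$ on $C_c^\infty(B)$ extends to a bounded anti-symmetric bilinear form on $W_B$.
\end{lemma}

\begin{proof}
Anti-symmetry follows from ${\rm div}\,b^\e=0$. Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $B$. The operator
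$$
v\mapsto\chi b^\e\cdot\nabla v={\rm div}(\chi b^\e v)-v\,b^\e\cdot\nabla\chi
$$
is bounded from $W^{1,2}(\R^d)$ to $L^2(\R^d)$ by the first expression, and from $L^2(\R^d)$ to $W^{-1,2}(\R^d)$ by the second. The complex interpolation space halfway between $W^{s,2}(\R^d)$ and $W^{s+1,2}(\R^d)$ is $W^{s+1/2,2}(\R^d)$ \cite[Theorem 6.4.5]{BL}. So the operator is bounded from $W^{1/2,2}(\R^d)$ to its dual $W^{-1/2,2}(\R^d)$. Finally, $W$ embeds in $W^{1/2,2}(\R^d)$ because $\alpha\ge1$.
\end{proof}

By continuity, the integral formula for $\beta(v,w)$ remains valid for $v\in C_c^\infty(B)$ and $w\in W_B$. We will also use the following consequence of the lemma.
\begin{itemize}
\item[($*$)] If $w_n$ is bounded in $W_B$ and $w_n\to w$ in $L^2(\R^d)$, then $w_n\to w$ weakly in $W_B$. If also $v_n\to v$ strongly in $W_B$, then $\beta(v_n,w_n)\to\beta(v,w)$.
\end{itemize}

\begin{proposition}\label{p:res}
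For $\lambda>0$ and $h\in L^2(\R^d)\cap L^\infty(\R^d)$, the equation \eqref{e:weak} has a solution $u^\e\in W$ with
$$
\lambda\|u^\e\|_2^2+\EE^\e(u^\e,u^\e)\le\lambda^{-1}\|h\|_2^2,\qquad\|u^\e\|_\infty\le\lambda^{-1}\|h\|_\infty .
$$
\end{proposition}

\begin{proof}
Let $B=B(0,m)$. By Lemma \ref{l:beta} and the Lax--Milgram theorem, there is $u\in W_B$ with
$$
\lambda\int uv\,dx+\EE^\e(u,v)-\beta(u,v)=\int hv\,dx,\qquad v\in W_B .
$$
The choice $v=u$ gives the first bound for $u$. For the second, let $\kappa:=\lambda^{-1}\|h\|_\infty$ and $w:=(u-\kappa)^+$. Take $u_n\in C_c^\infty(B)$ converging to $u$ in $W_B$, and put $w_n:=(u_n-\kappa)^+$. Then $\beta(u_n,w_n)=\frac12\int b^\e\cdot\nabla(w_n^2)\,dx=0$. By \eqref{e:rules} and ($*$), we get $w\in W_B$ and $\beta(u,w)=0$. Since $\EE^\e(u,w)\ge0$, the choice $v=w$ gives
$$\lambda\|w\|_2^2\le\int(\lambda u-h)w\,dx\le0 .$$
Thus $u\le\kappa$, and likewise $-u\le\kappa$. Any weak limit point in $W$ of these solutions, as $m\to\infty$, satisfies \eqref{e:weak} and both bounds.
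\end{proof}

\subsection{Properties of the harmonic coordinates}

We use the ergodic theorem in the following form \cite[Theorem 7.2]{JKO}: if $\tilde K\in L^1(\Omega)$, then almost surely $K(\cdot/\e)\to\Ee[\tilde K]$ weakly in $L^1_{loc}(\R^d)$ as $\e\to0$. Weakly convergent sequences in $L^1$ are uniformly integrable. Hence, on the same event and along any sequence $\e\to0$,
\begin{equation}\label{e:erg}
\int_DK(x/\e)\,g^\e(x)\,dx\to\Ee[\tilde K]\int_Dg(x)\,dx
\end{equation}
whenever $D$ is a bounded Borel set, $\sup_\e\|g^\e\|_\infty<\infty$, and $g^\e\to g$ in measure on $D$.

Define the harmonic coordinates
$$\Phi^\e(x):=x+\e\phi(x/\e)-c_\e,$$
where $c_\e=c_\e(\w)\in\R^d$ is chosen so that $\eta_\e*\Phi^\e$ has mean zero on $B(0,1)$. By (C2), almost surely, for all $\e$ and a.e.\ $(x,z)$,
\begin{equation}\label{e:incr}
\nabla_z^\e\Phi^\e(x)=\Theta(z;\tau_{x/\e}\w),\qquad|\nabla^\e\Phi^\e|^2(x)=S(x/\e).
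\end{equation}
In particular $|\nabla^\e\Phi^\e|\in L^2_{loc}(\R^d)$ and $\Phi^\e\in W^{\alpha/2,2}_{loc}(\R^d;\R^d)$. All Taylor errors below will be controlled by
$$
\rho^\e(x):=\int|\nabla_z^\e\Phi^\e(x)|^2\,\min\big\{1,\ |\Phi^\e(x)-x|+\e|\nabla_z^\e\Phi^\e(x)|\big\}\,\nu(z)\,dz .
$$
Part (ii) of the next lemma is the usual sublinearity of the corrector up to a constant; compare \cite{PZ,Fe}.

\begin{lemma}\label{l:Phi}
Almost surely, the following statements hold.
\begin{itemize}
\item[(i)] $\EE^\e(\Phi_k^\e,w)=\int\Phi_k^\e\,b^\e\cdot\nabla w\,dx$ for all $\e$, $k$ and $w\in C_c^\infty(\R^d)$.
\item[(ii)] $\Phi^\e$ converges to the identity map in $L^2_{loc}$ as $\e\to0$.
\item[(iii)] $\rho^\e\to0$ in $L^1_{loc}$ as $\e\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a constant $c$, we have $\EE^1(x_k-c,w)=0$ (integrate first in $x$) and $\int(x_k-c)\,b\cdot\nabla w\,dx=-\int b_kw\,dx$. So for $\e=1$ the assertion is (C3), whatever the additive constant. The general case follows by scaling.

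(ii) By \eqref{e:mollid} and \eqref{e:incr}, $\nabla(\eta_\e*\Phi^\e)=Z(\cdot/\e)$, where $\tilde Z:=-\int\Theta(z)\otimes\nabla\eta(z)\,dz$. Here $|\tilde Z|^2\le C\tilde S$, and $\Ee[\tilde Z]=-\int z\otimes\nabla\eta(z)\,dz$ is the identity matrix $I$. By the ergodic theorem, $Z(\cdot/\e)$ is bounded in $L^2_{loc}$ and converges weakly to $I$. By the Poincar\'e inequality and Rellich's theorem, $\eta_\e*\Phi^\e$ is precompact in $L^2_{loc}$ as $\e\to0$. Each limit point has gradient $I$ and mean zero on $B(0,1)$, so it is the identity map. Finally, $|\Phi^\e-\eta_\e*\Phi^\e|^2\le C\e^2S(\cdot/\e)$ by \eqref{e:moll}, and this tends to $0$ in $L^1_{loc}$.

(iii) Let $\tilde S_n:=\int|\Theta(z)|^2\min\{1,|\Theta(z)|/n\}\,\nu(z)\,dz$. For $\e\le1/n$,
$$
\rho^\e(x)\le S(x/\e)\min\{1,|\Phi^\e(x)-x|\}+S_n(x/\e).
$$
By (ii) and \eqref{e:erg}, $\limsup_{\e\to0}\int_B\rho^\e\,dx\le|B|\,\Ee[\tilde S_n]$ for every ball $B$. The right side tends to $0$ as $n\to\infty$, by dominated convergence.
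\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem $\ref{t:main}$]
Fix $\w$ for which Assumption \ref{a:b}, \eqref{e:incr} and Lemma \ref{l:Phi} apply, and for which \eqref{e:erg} holds for $\tilde M^2$ and the entries of $\tilde a$. This event has probability one and does not depend on $\lambda$, $h$ or $u^\e$. There are three steps.

\smallskip
(1) \emph{Compactness.} By \eqref{e:bounds} and \eqref{e:moll}, $\eta_\e*u^\e$ is bounded in $W^{1,2}(\R^d)$ and $\|u^\e-\eta_\e*u^\e\|_2\le C\e$. By Rellich's theorem, every sequence $\e\to0$ has a subsequence along which $u^\e$ converges in $L^2_{loc}$ to some $u_0\in L^2(\R^d)\cap L^\infty(\R^d)$. The $L^\infty$ bound upgrades this to convergence in $L^p_{loc}$ for all $p<\infty$. By uniqueness for \eqref{e:hom}, it suffices to prove that
\begin{equation}\label{e:goal}
\int\big[(h-\lambda u_0)f+u_0\bar Lf\big]\,dx=0,\qquad f\in C_c^\infty(\R^d).
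\end{equation}

Fix $f\in C_c^\infty(B(0,r))$, and take $\zeta\in C_c^\infty(B(0,r+2))$ equal to $1$ on $B(0,r+1)$. Put $B:=B(0,r+3)$ and
\begin{align*}
f^\e(x)&:=f(\Phi^\e(x)),\\
\RR^\e(x,y)&:=f^\e(y)-f^\e(x)-(\nabla f)(\Phi^\e(x))\cdot\big(\Phi^\e(y)-\Phi^\e(x)\big),\\
Q^\e(x)&:=\e^{-2}\int\RR^\e(x,x+\e z)\,\nu(z)\,dz .
\end{align*}
Since $\e^{-2}|\RR^\e(x,x+\e z)|\le C|\nabla_z^\e\Phi^\e(x)|^2$, the last integral converges absolutely for a.e.\ $x$, and $Q^\e\in L^1_{loc}$.

\smallskip
(2) \emph{The test function $\zeta f^\e$.} We claim that, for every $\e\in(0,1)$,
\begin{equation}\label{e:key}
\int\zeta\big[(h-\lambda u^\e)f^\e+u^\e Q^\e\big]\,dx=I_1^\e+I_2^\e,
\end{equation}
where
$$
I_1^\e:=\frac12\iint\nabla_z^\e\zeta\,\big(f^\e\,\nabla_z^\e u^\e-u^\e\,\nabla_z^\e f^\e\big)\,\nu(z)\,dz\,dx,\qquad
I_2^\e:=\int u^\e f^\e\,b^\e\cdot\nabla\zeta\,dx .
$$

Let $B':=B(0,r+4)$, let $\beta$ be the form of Lemma \ref{l:beta} on $W_{B'}$, and take $\chi\in C_c^\infty(B')$ equal to $1$ on $B$. Then $\chi\Phi_k^\e\in W_{B'}$, and
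\begin{equation}\label{e:harm}
\beta(\chi\Phi_k^\e,w)=-\EE^\e(\Phi_k^\e,w),\qquad w\in W_B .
\end{equation}
Indeed, this is Lemma \ref{l:Phi}(i) when $w\in C_c^\infty(B)$, and both sides are continuous on $W_B$ by Lemma \ref{l:beta} and \eqref{e:local}.

Choose $\Psi_n\in C_c^\infty(B';\R^d)$ converging to $\chi\Phi^\e$ in $W$, and insert $v_n:=\zeta f(\Psi_n)$ in \eqref{e:weak}. With $w_{n,k}:=\zeta u^\e\,(\partial_kf)(\Psi_n)$, the ordinary chain rule gives
$$
\int(h-\lambda u^\e)v_n\,dx=\EE^\e(u^\e,v_n)+\sum_k\beta(\Psi_{n,k},w_{n,k})+\int u^\e f(\Psi_n)\,b^\e\cdot\nabla\zeta\,dx .
$$
Since $u^\e\in W\cap L^\infty$, the sequences $v_n$ and $w_{n,k}$ are bounded in $W_B$ by \eqref{e:rules}. They converge in $L^2$ to $\zeta f^\e$ and $w_k:=\zeta u^\e\,(\partial_kf)(\Phi^\e)$, respectively. Letting $n\to\infty$ and using ($*$) and \eqref{e:harm}, we obtain
\begin{equation}\label{e:tested}
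\int(h-\lambda u^\e)\zeta f^\e\,dx=\EE^\e(u^\e,\zeta f^\e)-\sum_k\EE^\e(\Phi_k^\e,w_k)+I_2^\e .
\end{equation}

The rest is algebra. Write $U:=\zeta u^\e$. The product rule for differences gives $\EE^\e(u^\e,\zeta f^\e)=\EE^\e(U,f^\e)+I_1^\e$. Comparing the coefficients of $U(x)$ and $U(y)$, we also see that
\begin{multline*}
\big(U(y)-U(x)\big)\big(f^\e(y)-f^\e(x)\big)-\sum_k\big(\Phi_k^\e(y)-\Phi_k^\e(x)\big)\big(w_k(y)-w_k(x)\big)\\
=-U(x)\RR^\e(x,y)-U(y)\RR^\e(y,x).
\end{multline*}
Put $y=x+\e z$ and integrate against $\frac12\e^{-2}\nu(z)\,dz\,dx$. All terms are absolutely integrable, by \eqref{e:local} and the bound on $\RR^\e$. The two terms on the right contribute equally because $\nu$ is even. Hence
$$\EE^\e(U,f^\e)-\sum_k\EE^\e(\Phi_k^\e,w_k)=-\int UQ^\e\,dx,$$
and \eqref{e:tested} becomes \eqref{e:key}.

\smallskip
(3) \emph{The limit.} Let $\e\to0$ along the subsequence of step (1). From now on, constants do not depend on $\e$. Since $\nabla^2f$ is bounded and Lipschitz, Taylor's formula and \eqref{e:incr} give
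$$
\Big|Q^\e(x)-\frac12\,a(x/\e):\nabla^2f(x)\Big|\le C\rho^\e(x).
$$
By Lemma \ref{l:Phi}, $f^\e\to f$ in $L^2_{loc}$ and $\rho^\e\to0$ in $L^1_{loc}$. Apply \eqref{e:erg} to $\tilde a_{jk}$, with $g^\e=u^\e\partial_j\partial_kf$. As $\zeta=1$ on the support of $f$, the left side of \eqref{e:key} converges to the left side of \eqref{e:goal}. It remains to prove that $I_1^\e$ and $I_2^\e$ tend to $0$.

On the annulus $D:=B\setminus B(0,r)$ we have $f=0$, so $f^\e\to0$ in measure on $D$. For $x\in D$ we also have $\nabla f(x)=0$, so $|\nabla f(y)|\le C\min\{1,|y-x|\}$ for all $y$. By the mean value theorem, $|\nabla^\e f^\e|^2\le C\rho^\e$ on $D$. Writing $M^\e:=M(\cdot/\e)$, we deduce that
\begin{align*}
J^\e&:=\int_DM^\e\Big(|\nabla^\e f^\e|+|f^\e|\big(1+|\nabla^\e u^\e|\big)\Big)dx\\
&\phantom{:}\le C\|M^\e\|_{L^2(D)}\|\rho^\e\|_{L^1(D)}^{1/2}+\|M^\e f^\e\|_{L^2(D)}\big\|1+|\nabla^\e u^\e|\big\|_{L^2(D)}\longrightarrow0 .
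\end{align*}
Here \eqref{e:erg} for $\tilde M^2$ shows that $\|M^\e\|_{L^2(D)}$ is bounded and that $\|M^\e f^\e\|_{L^2(D)}\to0$, while the last factor is bounded by \eqref{e:bounds}. We now estimate both errors by $J^\e$.

In $I_1^\e$, consider first $|z|\le1/\e$. Then $\nabla_z^\e\zeta$ vanishes outside $D$ and is at most $C|z|$ in absolute value. By the Cauchy--Schwarz inequality in $z$, these jumps contribute at most $CJ^\e$. For $|z|>1/\e$ we use $\|\nabla_z^\e\zeta\|_1\le C/\e$ and $|f^\e\nabla_z^\e u^\e-u^\e\nabla_z^\e f^\e|\le C/\e$. Therefore
$$
|I_1^\e|\le CJ^\e+C\int_{\{|z|>1/\e\}}|z|^2\nu(z)\,dz\longrightarrow0 .
$$

For $I_2^\e$, let $g_j:=f^\e u^\e\partial_j\zeta$. Since $b_j^\e=-\sum_l\partial_l\big(H_{jl}(\cdot/\e)\big)$,
$$
I_2^\e=\sum_j\int b_j(x/\e)\,\frac{g_j-\eta_\e*g_j}{\e}\,dx+\sum_{j,l}\int H_{jl}(x/\e)\,\partial_l(\eta_\e*g_j)\,dx .
$$
For $|z|\le1$, the function $\nabla_z^\e g_j$ vanishes outside $D$. So \eqref{e:moll}, followed by \eqref{e:rules} with $v=u^\e\partial_j\zeta$ and $w=f^\e$, gives
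$$
|I_2^\e|\le C\sum_j\int_DM^\e\,|\nabla^\e g_j|\,dx\le CJ^\e\longrightarrow0 .
$$
This proves \eqref{e:goal}, and with it the theorem.
\end{proof}

\begin{remark}
The matrix $\bar A$ does not depend on the choice of the corrector. To see this, apply Theorem \ref{t:main} with two correctors to the same family $u^\e$, with $h(x)=e^{-|x|^2}$, and compare the Fourier transforms of the two limits.
\end{remark}

\end{document}
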